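# A Linear Spectral Edge for Directed-Polymer Glasses without Integrability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quenched disorder is predicted to change the interaction free energy of dilute non-crossing directed polymers from $\rho^3$ to $\rho^2$, where $\rho$ is the line density. The prediction rests on replica Bethe ansatz for Gaussian white noise and has been tested on numerical transfer-matrix spectra. We prove it for Brownian lines attracted to randomly placed point pins, at every pin concentration and for every distribution of pin strengths with finite second moment. The bounds are two-sided, carry no logarithmic corrections, and hold for any number of lines in a strip of any width $L$. In particular, for every $k\le L$ the $k$th Lyapunov exponent lies below the growth rate of an unconfined line by an amount of order $k/L$. No exact solution is used.

*Introduction.—* Non-crossing lines pinned by impurities describe planar vortex arrays and domain walls in adsorbed layers. In a clean medium, steric repulsion at line density $\rho$ costs a free energy $\Delta f\sim\rho^3$ [1]. Replica Bethe ansatz predicts that quenched disorder changes this to $\Delta f\sim\rho^2$ [2,3]. Mu, Saberi, and Kardar [4] recently observed this law numerically in strips of up to 64 sites. They traced it to the single-line transfer-matrix product, whose logarithmic levels fall linearly with rank, and asked whether this linear edge survives a change of disorder.

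The available many-line results rely on solvable structure. The replica solution for one line on a cylinder [5] has just been extended to two lines [6]. It requires Gaussian white noise and a nonrigorous continuation in the replica number. At zero temperature, Basu, Ganguly, Hammond, and Hegde [7] proved that $k$ disjoint paths of length $n$ lose an energy of order $k^{5/3}n^{1/3}$, a counterpart of the $\rho^2$ law. They assume curvature and tail estimates, which are available in solvable models. Scale relations for a single path in a nonsolvable model have also been obtained recently (see [8] and references therein). We know of no published proof of the $\rho^2$ law in a nonsolvable medium.

Here we prove the $\rho^2$ law and the linear edge for an infinite-dimensional family of such media, with no unproved hypothesis. The starting point is a relation between free-energy correlations and the meeting probability of two polymers. For Gaussian white noise, relations of this kind were found by Gu and Quastel [9] and by Rassoul-Agha, Shen, Zhang, and Zheng [10]. We derive a version for Poisson disorder, in which an area formula yields inequalities valid at every pin strength. We then pass from one line to many by decoupling disjoint lines, in the spirit of the van den Berg–Kesten arguments of [7,11], and by the fractional-moment method [12].

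*Model and transfer operator.—* Pins with positions $z_j=(t_j,x_j)$ and strengths $w_j>0$ form a Poisson process of intensity $dt\,dx\,\nu(dw)$. Here $\nu$ is any nonzero finite measure with
$$\sigma^2=\int w^2\,\nu(dw)<\infty ,$$
and we put $\mu=\int w\,\nu(dw)$. Let $p(z;z')=p_{t'-t}(x'-x)$ be the heat kernel of standard Brownian motion. The single-line partition function is
$$Z(z;z')=\sum_{k\ge0}\ \sum_{z_1,\dots,z_k}p(z;z_1)\,w_1\,p(z_1;z_2)\cdots w_k\,p(z_k;z'),\tag{1}$$
summed over time-ordered chains of pins strictly between the two times. The polymer measure $Q$ selects a chain in proportion to its term and joins its points by Brownian bridges.

This is the continuum polymer in Lévy noise [13]. Its third moment is infinite, because $\int_0^1 dt\int dx\,p_t(x)^3=\infty$. The replica mapping to a Bose gas is therefore unavailable.

Disorder averages $\mathbb E$ are computed with the Mecke formula [14]: the mean of a sum over pins equals the integral, against $dz\,\nu(dw)$, of the mean summand with one pin added at $(z,w)$. For example, $\mathbb EZ=e^{\mu(t'-t)}p$. Define
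$$F_T(x,y)=\ln\frac{Z(0,x;T,y)}{p_T(y-x)}\ge0 .\tag{2}$$
Moving the endpoints is equivalent to shearing the pins, so $F_T$ is a stationary field on $\mathbb R^2$. Its mean $\phi(T)$ is superadditive (Appendix C). Hence the growth rate of an unconfined line, $v=\lim\phi(T)/T$, exists and lies in $[0,\mu]$.

In the closed strip $0<x<L$, Eq. (1) with Dirichlet heat kernels defines a transfer operator $W(t)$. By the Karlin–McGregor formula [15], its $m\times m$ minors are the weights of $m$ non-intersecting paths. Let $Z_m(t)$ be their integral over ordered endpoints. Let $\epsilon_1\ge\epsilon_2\ge\cdots$ be the Lyapunov exponents of $W(t)$, that is, the growth rates of its singular values. Appendix A gives the filling rule
$$\Gamma_m(L)\equiv\lim_{t\to\infty}t^{-1}\,\mathbb E\ln Z_m(t)=\epsilon_1+\dots+\epsilon_m .\tag{3}$$

*Free energy and spectral edge.—* Our main result is the following.

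**Theorem.** *There are an absolute constant $C_0$ and a constant $c_\nu>0$ such that, for all $m\ge1$ and $L>0$, with $\rho=m/L$,*
$$c_\nu(\rho+\rho^2)\ \le\ v-\frac{\Gamma_m(L)}{m}\ \le\ C_0(\sigma^2\rho+\rho^2).\tag{4}$$

Placing two strips side by side shows that $\Gamma_m(m/\rho)$ is superadditive in $m$. The free-energy density $f(\rho)=-\lim\Gamma_m/L$ therefore exists, and its interaction part $\Delta f=f+v\rho$ satisfies
$$c_\nu(\rho^2+\rho^3)\le\Delta f(\rho)\le C_0(\sigma^2\rho^2+\rho^3).\tag{5}$$
The ordering of the levels gives $(\Gamma_{2k}-\Gamma_k)/k\le\epsilon_k\le\Gamma_k/k$. Thus each level, with scaled rank $r=k/L$, obeys
$$c_\nu(r+r^2)\le v-\epsilon_k\le 8C_0(\sigma^2r+r^2).\tag{6}$$
The edge is linear down to the first level, where Eq. (6) gives the $1/L$ finite-size correction of Krug and Meakin [16]. Both the clean $r^2$ edge and the Wigner $r^{2/3}$ edge are excluded.

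*Single-line estimates.—* The rescaling $(t,x,w)\to(\kappa^2t,\kappa x,\kappa w)$ divides $\sigma^2$ and $\rho$ by $\kappa$, and growth rates by $\kappa^2$. We may therefore set $\sigma=1$. Below, $C$ and $c$ denote absolute positive constants, while $c_\nu$, $c_1$, and $T_0$ may depend on $\nu$. The width and energy scales of a line of length $t$ are
$$\xi_t=\max(t^{1/2},t^{2/3}),\qquad \chi_t=\max(1,t^{1/3}).$$

The End Matter proves five estimates. For endpoint pairs $u,u'\in\mathbb R^2$, with $|\cdot|$ the maximum norm,
$$\mathbb E\,e^{\lambda[F_T(u)-F_T(u')]}\le e^{\lambda^2|u-u'|},\qquad |\lambda|\le1,\tag{7}$$
$$\mathbb E\,e^{\lambda[F_T(u)-\phi(T)]}\le e^{C(\lambda^3T)^{1/2}},\qquad 0<\lambda\le\min(\tfrac12,T^{-1/3}).\tag{8}$$
Let $\|X\|$ be the norm defined as the least $a$ with $\mathbb Ee^{|X|/a}\le2$. If $u$ and $u_0$ are integer points of a square of side $h\ge1$, then
$$\big\|\max_u|F_T(u)-F_T(u_0)|\,\big\|\le C\sqrt h .\tag{9}$$
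Finally, let $F_T^{\rm tube}$ be Eq. (2) restricted to paths that stay within $11\xi_T$ of the chord joining their endpoints. Then
$$\mathbb E F_T^{\rm tube}\ge vT-C\chi_T\qquad(T>0),\tag{10}$$
$$\phi(T)\le vT-c_1T^{1/3}\qquad(T\ge T_0).\tag{11}$$

*Lines in separate corridors.—* For the upper bound in Eq. (4), confine each line to its own corridor of width $1/\rho$, and choose $T$ with $\xi_T=1/(24\rho)$. At multiples of $T$, require the line to lie in the central interval $I$ of length $\sqrt T\le\xi_T$. Between these times, keep it in the tube of Eq. (10). Such a line never leaves its corridor.

For $x,y\in I$ we have $|I|\,p_T(y-x)\ge(2\pi e)^{-1/2}$. Jensen's inequality for the integral over the positions in $I$, together with Eq. (10), gives
$$\frac{\Gamma_m}{m}\ge v-C\frac{\chi_T}{T}=v-C\max(\xi_T^{-1},\xi_T^{-2}).$$
This is the upper bound.

*Origin of the $\rho^2$ repulsion.—* By Eq. (11), a line with prescribed endpoints loses an energy of order $T^{1/3}$ in each time block of length $T$. An isolated line recovers this loss by choosing where to cross from one block to the next. We show that many ordered lines have too few choices to do so.

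Divide the strip into $B=\lceil L/h\rceil$ cells of width $h\ge1$. An itinerary $\mathbf I$ records the cell of each line at the times $0,T,\dots,nT$. Since the lines are ordered,
$$Z_m(nT)=\sum_{\mathbf I}Z^{\mathbf I}\quad\text{has at most }\binom{m+B-1}{m}^{n+1}\text{ terms}.\tag{12}$$
Let $Z^{(i)}$ be the weight of a single line in the strip following the $i$th route of $\mathbf I$. We claim that
$$\mathbb E\,(Z^{\mathbf I})^\lambda\le\prod_{i=1}^m\mathbb E\,(Z^{(i)})^\lambda,\qquad 0<\lambda<1 .\tag{13}$$

To prove this, take common pins of intensity $(1-s)\nu$ and, for each line, private pins of intensity $s\nu$. Let $X_s$ be the weight of $m$ paths with itinerary $\mathbf I$ that may cross, but may not use the same common pin. Non-intersecting paths share no pin, so $Z^{\mathbf I}\le X_0$. At the other end, $X_1$ is a product of independent copies of the $Z^{(i)}$.

Suppose that a new pin private to line $i$ increases $X_s$ by $d_i\ge0$. The same pin, added as a common one, increases $X_s$ by $\sum_i d_i$. Differentiating the Poisson law in its finite intensity [14] gives
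$$\frac{d}{ds}\mathbb EX_s^\lambda=\int dz\,\nu(dw)\,\mathbb E\Big[\sum_i\psi(d_i)-\psi\Big(\sum_i d_i\Big)\Big],\qquad \psi(d)=(X_s+d)^\lambda-X_s^\lambda .$$
The right side is nonnegative because $\psi$ is concave and $\psi(0)=0$. This proves Eq. (13).

Next we bound one factor, dropping the walls. Let $F^{k}$ be the field (2) of block $k$. Let $G_k$ be its maximum over the points $(\lfloor x\rfloor,\lfloor y\rfloor)$ with $x,y$ in the two prescribed cells. Then $Z^{(i)}\le e^{\sum_kG_k}\,U$, where
$$U=\int dx_0\cdots dx_n\prod_{k=1}^np_T(x_k-x_{k-1})\,e^{F^{k}(x_{k-1},x_k)-F^{k}(\lfloor x_{k-1}\rfloor,\lfloor x_k\rfloor)}$$
and each $x_k$ runs over its cell. The blocks are independent, so Eq. (7) gives $\mathbb EU\le he^n$. For $\lambda\le\frac12$, the Cauchy–Schwarz and Jensen inequalities yield
$$\mathbb E(Z^{(i)})^\lambda\le(he^n)^\lambda\prod_k\big(\mathbb Ee^{2\lambda G_k}\big)^{1/2}.$$

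Choose $\lambda=\delta T^{-1/3}$ and $h=\delta T^{2/3}$, with $\delta$ small and $T$ large. Write $G_k=F^k(u_0)+[G_k-F^k(u_0)]$ for one of the integer points $u_0$, and apply Cauchy–Schwarz again. Equations (8), (9), and (11) give
$$\big(\mathbb Ee^{2\lambda G_k}\big)^{1/2}\le e^{\lambda\phi(T)+C(\lambda^3T)^{1/2}+C\lambda\sqrt h}\le e^{\lambda vT-c_1\delta+C\delta^{3/2}} .$$
We can therefore fix $\delta>0$ such that, for all large $T$,
$$\mathbb E(Z^{(i)})^\lambda\le h^\lambda e^{n(\lambda vT-c_1\delta/2)} .\tag{14}$$

Now set $T^{2/3}=A\max(1,1/\rho)$, so that $B-1\le m/(\delta A)$. If $A$ is large enough, depending only on $\nu$, the binomial coefficient in Eq. (12) is at most $e^{c_1\delta m/4}$. Since $(\sum a_j)^\lambda\le\sum a_j^\lambda$, Eqs. (12)–(14) give
$$\mathbb E\,Z_m(nT)^\lambda\le C_{m,L,\nu}\,e^{nm(\lambda vT-c_1\delta/4)},\tag{15}$$
with a prefactor independent of $n$. Jensen's inequality then implies
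$$v-\frac{\Gamma_m}{m}\ge\frac{c_1}{4A}\min(1,\rho).$$

At high density we use the annealed average instead. Non-intersecting paths use distinct pins, so $\mathbb EZ_m(t)$ equals $e^{m\mu t}$ times the clean partition function. The clean levels are $-\pi^2k^2/2L^2$, which gives $v-\Gamma_m/m\ge\pi^2\rho^2/6-\mu$. Together the two bounds prove the lower bound in Eq. (4). ∎

Equation (15) also controls rare samples. For $\rho\le1$ and $t=nT$, Markov's inequality gives
$$\mathbb P\big[\ln Z_m(t)\ge mt(v-c_\nu\rho)\big]\le C_{m,L,\nu}\,e^{-c_\nu Lt\rho^{5/2}} .$$
The combination $Lt\rho^{5/2}$ counts the independent collision regions that underlie the predicted cumulant hierarchy [3,4].

*Conclusion.—* The quadratic interaction and the linear spectral edge hold for arbitrarily weak or strong Poisson pinning, uniformly in the number of lines and the strip width. They require neither Gaussian disorder nor integrability.

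Three questions remain open here. We determine the order of $\Delta f$, but not the limit of $\Delta f/\rho^2$. We do not prove the scaling of the individual higher cumulants. Finally, the proof uses the shear symmetry of continuous space, so it does not cover the particular lattice ensemble simulated in [4].

## End Matter

Appendix A proves the filling rule. Appendices B, C, and D prove Eqs. (7)–(9), (10), and (11), respectively.

*Appendix A: Filling rule—* Bounding every heat kernel in Eq. (1) by $(2\pi\Delta t)^{-1/2}$ gives
$$\mathbb E\sup_{x,y}W(t)(x,y)\le\sum_{k\ge0}\frac{(\mu L)^k\,t^{(k-1)/2}}{2^{(k+1)/2}\,\Gamma\!\left(\frac{k+1}{2}\right)}<\infty .$$
By Kingman's subadditive ergodic theorem, $t^{-1}\ln\|\wedge^mW(t)\|_{\rm op}$ converges to $\epsilon_1+\dots+\epsilon_m$, almost surely along the integers and in mean. The limit is finite, since pins only increase the weights.

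The kernel $D_{[0,t]}$ of $\wedge^mW(t)$ is the non-intersecting weight on the chamber $\Omega=\{0<x_1<\dots<x_m<L\}$. It is nonnegative and at most $(\sup W)^m$. Moreover,
$$Z_m(t)\le|\Omega|\,\|\wedge^mW(t)\|_{\rm op}\le|\Omega|^2\,\sup D_{[0,1]}\;Z_m([1,t-1])\;\sup D_{[t-1,t]},$$
where $Z_m([1,t-1])$ has the law of $Z_m(t-2)$. Taking mean logarithms proves Eq. (3).

*Appendix B: Shear identity—* Consider two independent polymers in the same sample. They have endpoints $u_i=(x_i,y_i)$, partition functions $Z_i$, and free energies $F_i=F_T(u_i)$. For $z=(t,x)$ put
$$a_i(z)=Z(0,x_i;z),\qquad b_i(z)=Z(z;T,y_i),\qquad q_i=a_ib_i/Z_i .$$
Thus $q_i(t,\cdot)$ is the probability density of polymer $i$ at time $t$. Adding a pin $(z,w)$ multiplies $Z_i$ by $1+wq_i(z)$. With the notation $[f,g]=f\partial_xg-g\partial_xf$, define
$$J\equiv[q_1,q_2]=\frac{[a_1,a_2]\,b_1b_2+a_1a_2\,[b_1,b_2]}{Z_1Z_2}.\tag{B1}$$

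We first relate $J$ to the first meeting time $\tau$ of the two paths. For $x_1<x_2$, the weight for reaching $x<x'$ at time $t$ without meeting is
$$a_1(x)a_2(x')-a_2(x)a_1(x')\ge0 .$$
In particular $[a_1,a_2]\ge0$. Multiplying this weight by $b_1(x)b_2(x')$ and integrating over $x<x'$ gives $Z_1Z_2\,Q(\tau>t)$.

Suppose that there are finitely many pins. Between pin times, the forward and backward heat equations and an integration by parts give
$$-\frac{d}{dt}Q(\tau>t)=\int dx\,\frac{[a_1,a_2]\,b_1b_2}{Z_1Z_2}.\tag{B2}$$
There are no atoms at pin times or at $T$, since two Brownian bridges with a common endpoint meet before reaching it. Each of $[a_1,a_2]$, $b_i$, and $Z_i$ increases when pins are added, so Eq. (B2) extends to the full process by monotone convergence.

The second term of Eq. (B1) describes the last meeting in the same way. A term vanishes if the corresponding endpoints coincide. Consequently
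$$\int dz\,|J|\le2\,Q(\text{the paths meet}).\tag{B3}$$
If $x_1<x_2$ and $y_1=y_2$, then $J\ge0$, and $J\,dz$ is a probability measure whose time marginal is the law of $\tau$.

Now let $u_2=u_1+se$ with $|e|=1$, and let $\ell(t)=e_1(1-t/T)+e_2t/T$, so that $|\ell|\le1$. For $0<\lambda\le1$ set $M(s)=\mathbb Ee^{\lambda(F_2-F_1)}$. Moving the endpoints is equivalent to shearing the pins, so
$$\partial_sF_2=-\sum_j\ell(t_j)\,\frac{\partial F_2}{\partial x_j},$$
where $x_j$ here denotes the position of pin $j$. The Mecke formula gives, for almost every $s$,
$$M'(s)=-\mathbb E\Big[e^{\lambda(F_2-F_1)}\int dt\,\ell(t)\int\nu(dw)\int dx\,(1+wq_1)^{-\lambda}\,\partial_x(1+wq_2)^{\lambda}\Big].$$

These operations converge absolutely. Indeed $F_i\ge0$, so the $j$th summand is at most $|\partial e^{F_2}/\partial x_j|$. In each chain, this derivative acts on a Gaussian bridge density. The result has $L^1$ norm at most $\Delta_-^{-1/2}+\Delta_+^{-1/2}$, where $\Delta_\pm$ are the adjacent time gaps. These bounds are integrable in the times and summable over chain lengths. The same estimate shows that, for almost every $t$, $q_i(t,\cdot)$ has an integrable derivative and vanishes at infinity.

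The $x$ integral is therefore the integral of a one-form along a closed curve in the $(q_1,q_2)$ plane. Including the minus sign, the exterior derivative of this form is
$$\lambda^2w^2(1+wq_1)^{-\lambda-1}(1+wq_2)^{\lambda-1}\,dq_1\wedge dq_2 .$$
Any two-form $f\,dq_1\wedge dq_2$ on the quadrant has the primitive $\big(\int_0^1\theta f(\theta q)\,d\theta\big)(q_1dq_2-q_2dq_1)$. We obtain the exact identity
$$M'(s)=\lambda^2\,\mathbb E\Big[e^{\lambda(F_2-F_1)}\int dz\,\ell(t)\,K_\lambda\,J\Big],\tag{B4}$$
$$K_\lambda=\int\nu(dw)\,w^2\int_0^1\frac{\theta\,d\theta}{(1+\theta wq_1)^{1+\lambda}(1+\theta wq_2)^{1-\lambda}}\in\big(0,\tfrac12\big].$$

By Eq. (B3), $M'\le\lambda^2M$, which proves Eq. (7). Negative $\lambda$ follows by exchanging $u$ and $u'$.

Equation (7) implies $\|F_T(u)-F_T(u')\|\le C|u-u'|^{1/2}$ for $|u-u'|\ge1$. Also, a maximum of $N$ variables has norm at most $C(1+\ln N)$ times their largest norm. Connect the integer points of the square through dyadic grids. The grid of spacing about $2^{-j}h$ has at most $C4^j$ links and contributes at most $C(1+j)(2^{-j}h)^{1/2}$. Summing over $j$ proves Eq. (9).

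For Eq. (8), take $u_1=(0,0)$ and $u_2=(s,s)$. By the Karlin–McGregor formula, the meeting probability is
$$P=\exp\big[-s^2/T+F_T(0,s)+F_T(s,0)-F_1-F_2\big]\le1 .$$
Use $P\le P^\lambda$ in Eqs. (B3) and (B4), followed by Cauchy–Schwarz and Eq. (7). For $\lambda\le\frac12$ this gives
$$M'(s)\le\lambda^2e^{-\lambda s^2/T}\,\mathbb E\,e^{\lambda[F_T(0,s)+F_T(s,0)-2F_1]}\le\lambda^2e^{-\lambda s^2/T+4\lambda^2s}.$$
Hence $M(s)\le1+\sqrt{\pi\lambda^3T}\,e^{4\lambda^3T}$ for all $s$. The Poisson process is mixing under translations, $e^{\lambda F_1}$ is integrable, and $e^{-\lambda F_1}$ is bounded. Therefore, as $s\to\infty$,
$$M(s)\to\mathbb Ee^{\lambda F_1}\,\mathbb Ee^{-\lambda F_1}\ge\mathbb Ee^{\lambda[F_1-\phi(T)]},$$
which proves Eq. (8).

*Appendix C: Wandering and confinement—* Consider a polymer of length $t+t'$ with $t\le t'$. Its displacement $x$ from the chord at time $t$ has density proportional to $g(x)e^{Y(x)}$. Here $g$ is a centered Gaussian density with variance in $[t/2,t]$. The process $Y=Y_1+Y_2$ is the sum of the increments, from $0$ to $x$, of the fields (2) in the two independent time slabs. Thus
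$$\mathbb EY=0,\qquad \mathbb Ee^{\lambda[Y(x)-Y(x')]}\le e^{2\lambda^2|x-x'|}\quad(|\lambda|\le1),$$
$$\phi(t+t')=\phi(t)+\phi(t')+\mathbb E\ln\int g\,e^Y.\tag{C1}$$
The last term is nonnegative by Jensen's inequality, so $\phi$ is superadditive.

For $r\ge1$ we also have
$$\Big\|\ln^+\!\int_{-r}^re^Y\Big\|\le C\sqrt r .\tag{C2}$$
To see this, factor out the maximum of $Y$ over the integers, which Eq. (9) controls. The remaining integral of $e^{Y(x)-Y(\lfloor x\rfloor)}$ has mean at most $Cr$.

Let $R_+=\int_r^\infty ge^Y\big/\int_{-r}^rge^Y$, and define $R_-$ by reflection. We claim that
$$\mathbb E\ln(1+R_\pm)\le C\chi_t\,e^{-c(r/\xi_t)^{3/2}}\qquad(r\ge\xi_t).\tag{C3}$$
This also bounds the mean probability that $\pm x>r$.

For $t\le1$, the denominator is at least $c\,e^{\bar Y}$, where $\bar Y$ is the average of $Y$ on $[0,\sqrt t]$. Hence $\mathbb ER_+\le C\int_r^\infty g\,e^{2x}dx\le Ce^{-r^2/4t}$, which implies Eq. (C3).

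For $t\ge1$, the denominator is at least $g(1)\exp\int_0^1Y$. Split the numerator into the intervals $[2^jr,2^{j+1}r]$. By Eq. (C2),
$$R_+\le\sum_{j\ge0}e^{S_j-4^jr^2/2t},\qquad \|S_j\|\le C(2^jr)^{1/2}.$$
The function $\ln(1+\cdot)$ is subadditive, and $\ln(1+e^X)\le\lambda^{-1}e^{\lambda X}$ for $0<\lambda\le1$. Taking $\lambda=c(2^jr)^{-1/2}$ in term $j$ gives
$$\mathbb E\ln(1+R_+)\le C\sum_{j\ge0}(2^jr)^{1/2}e^{-c(2^jr)^{3/2}/t},$$
and Eq. (C3) follows.

Now put $t'=t$ in Eq. (C1). For $t\ge1$, Eqs. (C2) and (C3) with $r=\xi_t$ bound the last term by $Ct^{1/3}$. For $t\le1$, Jensen's inequality bounds it by $\ln\int g\,e^{2|x|}\le C$. Thus $\phi(2t)\le2\phi(t)+C\chi_t$. Summing over $t=2^jT$ gives
$$\phi(T)\ge vT-C\chi_T .\tag{C4}$$

It remains to confine the path. Put $t_j=2^{-j}T$ and $r_j=2^{-j/4}\xi_T$, so that $r_j/\xi_{t_j}\ge2^{j/4}$. Let $\mathcal A_j$ be the following event: for every $1\le i\le j$, the position at each odd multiple of $t_i$ lies within $2r_i$ of the mean of the positions at the two neighboring multiples. Since $\sum_{j\ge1}2r_j<11\xi_T$ and paths are continuous, $\bigcap_j\mathcal A_j$ lies inside the tube.

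Condition on the positions at multiples of $t_{j-1}$. The $2^{j-1}$ segments are then independent polymers. On $\mathcal A_{j-1}$, the endpoint pair of each segment lies in one of at most $C2^{j/2}$ fixed squares of side $r_j$. For each square, let $H$ be the $r_j$-neighborhood of its interval of chord midpoints. If the path lies in $H$ at the middle time, it satisfies the level-$j$ constraint.

The $2\times2$ minors of $Z$ are nonnegative. Hence the ratio $Q(\text{right of }H)/Q(H)$ increases with both endpoints, and is at most $R_+$ at the upper corner of the square. The ratio on the left is likewise at most $R_-$ at the lower corner. Uniformly over the square, therefore,
$$-\ln Q(H)\le\ln(1+R_+)+\ln(1+R_-).$$
Summing over squares and segments and using Eq. (C3), we obtain
$$-\mathbb E\ln Q(\mathcal A_j\mid\mathcal A_{j-1})\le C\,2^{3j/2}\chi_T\,e^{-c\,2^{3j/8}} .$$
The sum over $j$ is at most $C\chi_T$. Together with Eq. (C4), this proves Eq. (10).

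*Appendix D: Energy loss at fixed endpoints—* Take two polymers of length $S$, starting at $0$ and $s>0$ and both ending at $0$, so that $b_1=b_2=b$. Let $\mathbb M$ be the probability measure on samples and points $z$ obtained by weighting the disorder law with $J\,dz$. Divide the integrated form of Eq. (B4) by $\lambda^2$ and let $\lambda\to0$. Fatou's lemma gives
$$\tfrac12\operatorname{Var}[F_S(s,0)-F_S(0,0)]\ge\int_0^sds'\int(1-t/S)\,K_0\,d\mathbb M_{s'} .\tag{D1}$$
We show that the inner integral is bounded below when $s$ is large and $S\ge2s^5$.

*The meeting time.* By reflection, $Q(\tau\le1)$ is twice the probability that the order of the paths is reversed at time $1$. Its mean tends to zero as $s\to\infty$, by Eq. (C3).

Next take $t=s^5$ and $r=2t^{3/4}$. By Eq. (C3), both paths lie in $[-r,r]$ at time $t$ with probability tending to one. Given positions $x<x'$ at that time, the probability that they have not met is $1-e^{-\Lambda(x,x')}$, where
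$$\Lambda(x,x')=\ln\frac{a_1(t,x)\,a_2(t,x')}{a_1(t,x')\,a_2(t,x)} .$$
This quantity is nonnegative and additive over intervals, so it is at most $\Lambda(-r,r)$. Stationarity of the field (2) gives $\mathbb E\Lambda(-r,r)=2rs/t=4s^{-1/4}$. Thus, for $s\ge s_0$ and $S\ge2s^5$, the set $\{1\le t\le S/2\}$ has $\mathbb M$-measure at least $\frac34$. The integrals against $\mathbb M$ below are restricted to this set.

*The density at the meeting point.* Fix $0<\eta<1$. Let $a_i^\circ(z)$ retain only the chains with no pin during $(t-\eta,t)$, and let $b^\circ(z)$ retain only those with no pin during $(t,t+\eta)$. A Brownian bridge of length $2\eta$ has midpoint density at most $(\pi\eta)^{-1/2}$, so
$$a_i^\circ\,b^\circ/Z_i\le(\pi\eta)^{-1/2}.\tag{D2}$$
We show that the omitted chains matter little under $\mathbb M$.

Expand $b-b^\circ$ according to its first pin $(z',w)$ and apply the Mecke formula. The added pin leaves $[a_1,a_2](z)$ unchanged, increases the $Z_i$, and adds $wZ(z;z')b(z')$ to $b(z)$. For $z'=(t+\alpha,x')$, set
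$$n_\alpha(x')=\frac{Z(z;z')b(z')}{b(z)},\qquad n_\alpha^\circ(x')=\frac{p(z;z')b(z')}{b(z)} .$$
Here $n_\alpha$ is the probability density of the polymer started at $z$, and $n^\circ_\alpha$ is the part that has not yet visited a pin. Recalling that $\sigma=1$, we get
$$\int\Big(1-\frac{b^\circ}{b}\Big)d\mathbb M\le\int d\mathbb M\int_0^\eta d\alpha\int dx'\,n^\circ_\alpha\,(\mu+n_\alpha)\le\mu\eta+\int d\mathbb M\int_0^\eta d\alpha\,\sup_{x'} n_\alpha^\circ .$$
Condition on the first pin, or the final endpoint, being reached after a delay $\alpha'>\alpha$. The bridge density is then at most $(2\pi)^{-1/2}[\alpha^{-1/2}+(\alpha'-\alpha)^{-1/2}]$. Its integral over $\alpha<\min(\eta,\alpha')$ is at most $2\sqrt\eta$, whatever $\alpha'$ is. Hence
$$\int(1-b^\circ/b)\,d\mathbb M\le\mu\eta+2\sqrt\eta .\tag{D3}$$

Similarly, expand $1-a_i^\circ/a_i$ according to the last pin $(z',w)$. Once this pin is added, its summand is at most
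$$\min\{1,\ w\,a_i(z')Z(z';z)/a_i(z)\}.$$
The pin leaves $b(z)$ unchanged, increases $Z_1Z_2$, and replaces $[a_1,a_2]$ by $[a_1,a_2]+wV$, where
$$V=a_1(z')\,[Z(z';\cdot),a_2]+a_2(z')\,[a_1,Z(z';\cdot)] .$$
The $w^2$ term cancels. We have $V\ge0$, because the new Wronskian is nonnegative for every $w>0$. The composition law for $Z$ gives $\int V\,dx'=2[a_1,a_2]$. Use the second entry of the minimum against $[a_1,a_2]$ and the first against $wV$. This yields
$$\int(1-a_i^\circ/a_i)\,d\mathbb M\le3\mu\eta .\tag{D4}$$

Choose $\eta$ so that $2(7\mu\eta+2\sqrt\eta)\le\frac14$. By Markov's inequality and Eqs. (D3) and (D4), there is a set of $\mathbb M$-measure at least $\frac12$ on which $1\le t\le S/2$ and the three ratios $a_1^\circ/a_1$, $a_2^\circ/a_2$, $b^\circ/b$ are at least $\frac12$. On this set Eq. (D2) gives $q_i\le4(\pi\eta)^{-1/2}$, and so $K_0\ge c_\nu$.

Equation (D1) now shows that the variance is at least $c_\nu s$ for $s\ge2s_0$ and $S\ge2s^5$. The fourth moment is at most $Cs^2$ by Eq. (7). Hölder's inequality then gives
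$$\mathbb E\,|F_S(s,0)-F_S(0,0)|\ge c_\nu\sqrt s .\tag{D5}$$

*The loss.* Use Eq. (C1) with $t=T\ge1$ and $t'=S\ge\max(T,2s^5)$. The functional $\ln\int ge^Y$ is convex in $Y$, so averaging out the centered process $Y_1$ can only lower its mean. What remains is $Y_2(x)=F_S(x,0)-F_S(0,0)$, and
$$\ln\int g\,e^{Y_2}\ge\ln g(s+1)+\max\Big(\int_0^1Y_2,\ \int_s^{s+1}Y_2\Big).$$
Both entries of the maximum are centered, so its mean is half the mean of their absolute difference. Equations (7) and (D5) give
$$\phi(T+S)-\phi(S)-\phi(T)\ge c_\nu\sqrt s-\frac{(s+1)^2}{T}-\frac12\ln T-C .$$
Take $s$ to be a sufficiently small multiple of $T^{2/3}$. The right side is then at least $c_1T^{1/3}$ for $T\ge T_0$ and all sufficiently large $S$. Averaging this inequality over $S=S_0,\,S_0+T,\,S_0+2T,\dots$ gives $vT\ge\phi(T)+c_1T^{1/3}$, which is Eq. (11).

**References**

[1] V. L. Pokrovsky and A. L. Talapov, Phys. Rev. Lett. **42**, 65 (1979).

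[2] M. Kardar and D. R. Nelson, Phys. Rev. Lett. **55**, 1157 (1985); M. Kardar, Nucl. Phys. B **290**, 582 (1987).

[3] T. Emig and M. Kardar, Phys. Rev. Lett. **85**, 2176 (2000); Nucl. Phys. B **604**, 479 (2001).

[4] S. Mu, A. A. Saberi, and M. Kardar, *A Spectral Route to Directed-Polymer Glasses*, arXiv:2608.03730.

[5] É. Brunet and B. Derrida, Phys. Rev. E **61**, 6789 (2000).

[6] A. De Luca and P. Le Doussal, *Free energy distribution for two non-crossing directed polymers on the cylinder*, arXiv:2611.23981.

[7] R. Basu, S. Ganguly, A. Hammond, and M. Hegde, *Interlacing and scaling exponents for the geodesic watermelon in last passage percolation*, arXiv:2006.11448.

[8] R. Qian, *Local jumps of Busemann functions in uniform last-passage percolation*, arXiv:2612.38671.

[9] Y. Gu and J. Quastel, *Integration by parts and invariant measure for KPZ*, arXiv:2409.08465.

[10] F. Rassoul-Agha, X. Shen, R. Zhang, and G. Zheng, *Coalescence and fluctuations of O'Connell–Yor polymers via the free-energy correlation profile*, arXiv:2609.02064.

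[11] S. Ganguly, M. Hegde, and L. Zhang, *van den Berg-Kesten-type correlation inequalities for disjoint polymers in the KPZ universality class*, arXiv:2512.17823.

[12] F. Comets and V. Vargas, ALEA **2**, 267 (2006); H. Lacoin, Commun. Math. Phys. **294**, 471 (2010).

[13] Q. Berger and H. Lacoin, *The continuum directed polymer in Lévy noise*, arXiv:2007.06484.

[14] G. Last and M. Penrose, *Lectures on the Poisson Process* (Cambridge University Press, 2017), Chaps. 4 and 19.

[15] S. Karlin and J. McGregor, Pacific J. Math. **9**, 1141 (1959).

[16] J. Krug and P. Meakin, J. Phys. A **23**, L987 (1990).
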